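\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,setspace,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{spacing}{1.15}

\title{On the number of arc-disjoint cycles in Eulerian digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alon, McDiarmid and Molloy conjectured in 1996 that every $d$-regular digraph contains $\binom{d+1}{2}$ arc-disjoint cycles. This is the arc counterpart of the Bermond--Thomassen conjecture on vertex-disjoint cycles. The best bounds for vertex-disjoint cycles give about $d^2/4$ arc-disjoint cycles, half of the conjectured number.

We prove the Alon--McDiarmid--Molloy conjecture asymptotically, and for a wider class of digraphs: every Eulerian digraph with average outdegree $d$ contains $(\frac12-o(1))d^2$ arc-disjoint cycles, whatever its order. We also prove the fractional version of the conjecture exactly. Finally, we prove the conjecture itself for all digraphs whose order exceeds a fixed polynomial in $d$.
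\end{abstract}

\section{Introduction}

All cycles, paths and walks below are directed. A \emph{digraph} is finite and has no loops or parallel arcs. It may have 2-cycles, and it is an \emph{oriented graph} if it has none. A digraph is \emph{Eulerian} if each vertex has equal indegree and outdegree; we do not require connectivity. It is \emph{$d$-regular} if all these degrees equal $d$. Other terminology follows \cite{BG}.

The central question on disjoint cycles in digraphs is how many of them a degree condition forces. For vertex-disjoint cycles the expected answer dates from 1981.

\begin{conjecture}[Bermond and Thomassen \cite{BT}]\label{conj:BT}
Minimum outdegree at least $2k-1$ forces $k$ vertex-disjoint cycles.
\end{conjecture}

The case $k=2$ is due to Thomassen \cite{Tho}. The case $k=3$ is due to Lichiardopol, P\'or and Sereni \cite{LPS}, and Bai and Manoussakis \cite{BM} gave a shorter proof. Alon \cite{Alon} showed that outdegree $64k$ suffices, and Buci\'c \cite{Buc} lowered this to $18k$. Recently Bang-Jensen, Wang and Wang \cite{BWW} reached $(2+o(1))k$.

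The \emph{circular digraph} $C(n,d)$, where $n>d$, has vertex set $\mathbb Z_n$ and arcs from $i$ to $i+1,\dots,i+d$. These digraphs led Bang-Jensen, Bessy and Thomass\'e \cite{BBT} to propose a refinement of Conjecture \ref{conj:BT} in terms of girth. Bai and Manoussakis \cite{BM} disproved it, using digraphs that are far from Eulerian. For arc-disjoint cycles there is an older conjecture, and it is tight for every circular digraph.

\begin{conjecture}[Alon, McDiarmid and Molloy \cite{AMM}]\label{conj:AMM}
Every $d$-regular digraph contains $\binom{d+1}{2}$ arc-disjoint cycles.
\end{conjecture}

Its authors verified it for $d\le3$ and proved a lower bound of order $d^2$. Alon \cite{Alon} obtained $d^2/128$ by repeatedly deleting the arcs of many vertex-disjoint cycles, which lowers each outdegree by at most one. With the theorem of \cite{BWW}, this argument gives $(\frac14-o(1))d^2$, the best general bound we know of. Even Conjecture \ref{conj:BT} would not improve the constant $\frac14$ in this way.

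A \emph{feedback arc set} is a set of arcs meeting all cycles. Huang, Ma, Shapira, Sudakov and Yuster \cite{HMSSY} proved that in an Eulerian digraph with average outdegree $d$, every feedback arc set has at least $\binom{d+1}{2}$ arcs. This is the covering statement that corresponds to Conjecture \ref{conj:AMM}. It does not give the packing statement, since the covering and packing numbers can differ by an unbounded factor.

In this note we first prove Conjecture \ref{conj:AMM} asymptotically. We then prove its fractional version, and finally the exact statement for digraphs of large order.

\section{Main results}

Our main theorem needs only the average outdegree, and it places no restriction on the order.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is $d_0$ such that every Eulerian digraph with average outdegree $d\ge d_0$ contains at least $(\frac12-\eps)d^2$ arc-disjoint cycles.
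\end{theorem}

The main new ingredient is an explicit family of closed walks, one for each pair of vertices in each closed outneighborhood. The other two steps adapt known methods. Rounding a fractional packing by a hypergraph matching theorem goes back to Haxell and R\"odl \cite{HR}, and Nutov and Yuster \cite{NY} applied it to cycles in dense digraphs. The reduction to few vertices is an expansion argument in the manner of Koml\'os and Szemer\'edi \cite{KS}; Gir\~ao and Letzter \cite{GL} used such arguments for immersions in Eulerian digraphs.

The closed walks alone give the fractional form of Conjecture \ref{conj:AMM}, with no error term.

\begin{theorem}\label{thm:frac}
Every Eulerian digraph $D$ on $n$ vertices has a list of $\sum_{v}\binom{d^+(v)+1}{2}$ cycles, repetitions allowed, such that each arc lies in at most $n$ of them. In particular, if $D$ has average outdegree $d$, then its cycles can be given nonnegative weights of total at least $\binom{d+1}{2}$ so that each arc carries weight at most $1$.
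\end{theorem}

\begin{corollary}\label{cor}
Let $D$ be an Eulerian digraph with $n$ vertices and average outdegree $d>0$.
\begin{enumerate}
\item[(1)] Every feedback arc set of $D$ has at least $\binom{d+1}{2}$ arcs, and $D$ has a cycle of length at most $2n/(d+1)$.
\item[(2)] If $D$ is $d$-regular, then its cycles can be given nonnegative weights of total $(d+1)/2$ so that each vertex carries weight at most $1$.
\end{enumerate}
\end{corollary}

Part (1) recovers the bound of \cite{HMSSY} on feedback arc sets and sharpens their bound $6n/d$ on the girth. Part (2) is the fractional form of Conjecture \ref{conj:BT} for regular digraphs; compare the bound $d/2$ proved in \cite{BWW} for minimum outdegree $d$.

Our last result shows that Conjecture \ref{conj:AMM} has at most finitely many exceptions for each $d$.

\begin{theorem}\label{thm:exact}
For every positive integer $d$ there is $n_0(d)$ such that every Eulerian digraph with minimum outdegree at least $d$ and at least $n_0(d)$ vertices contains $\binom{d+1}{2}$ arc-disjoint cycles. Moreover, $n_0(d)$ is bounded by a polynomial in $d$.
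\end{theorem}

\noindent\textbf{Remark 1.}
Order the vertices of $C(n,d)$ as $0,1,\dots,n-1$. Exactly $\binom{d+1}{2}$ arcs go backwards, and every cycle uses one of them. So the constant $\frac12$ in Theorem \ref{thm:main}, and the value $\binom{d+1}{2}$ in Theorems \ref{thm:frac} and \ref{thm:exact}, are best possible for every $n>d$. We do not settle Conjecture \ref{conj:AMM} exactly when $n<n_0(d)$.

\medskip
The proofs use \emph{multidigraphs}, which may have loops and parallel arcs. A loop is a cycle of length one. Let $G$ be an Eulerian multidigraph. The \emph{degree} of a vertex is the common value of its indegree and outdegree. We write $A(G)$ for the arc set and $\nu(G)$ for the largest number of arc-disjoint cycles. A \emph{transition system} is a permutation $\sigma$ of $A(G)$ such that the tail of $\sigma(e)$ is always the head of $e$. Choosing one amounts to choosing, at each vertex, a bijection from the entering arcs to the leaving arcs.

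For a nonempty set $S\subseteq V(G)$ we define a multidigraph $G_S$ on $S$ by splitting off the other vertices. Fix a transition system and keep all arcs inside $S$. From each arc leaving $S$, follow the transition system until it first returns to $S$, and replace this trail by a single new arc. Then $G_S$ is Eulerian, and its vertices have the same degrees as in $G$. The trails are arc-disjoint and every closed trail contains a cycle, so $\nu(G_S)\le\nu(G)$.

\section{Proof of Theorem \ref{thm:main}}

A \emph{pair} $(G,H)$ consists of an Eulerian multidigraph $G$ and a spanning subdigraph $H$ without loops or parallel arcs. The arcs of $G$ outside $H$ are \emph{extra}. We write $N=|V(G)|$.

We begin with the construction of closed walks. For each vertex $v$, fix a transition system $\sigma_v$ of $G$, and let
\[
F_v=\{f\in A(H):\ \text{the tail of $f$ lies in } N_H^-(v)\cup\{v\}\}.
\]
For $f\in F_v$, let $j\ge1$ be least with $\sigma_v^j(f)\in F_v$, and put $f^*=\sigma_v^j(f)$. The arcs
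\[
\sigma_v(f),\ \sigma_v^2(f),\ \dots,\ \sigma_v^{j-1}(f)
\]
form a trail, possibly empty, from the head of $f$ to the tail of $f^*$. If the tail of $f^*$ is not $v$, append the arc of $H$ from it to $v$. This gives a walk $P_v(f)$ from the head of $f$ to $v$. We call the arcs of the trail its \emph{free arcs}, and the appended arc its \emph{final arc}.

Since $\sigma_v$ is a permutation, $f\mapsto f^*$ is a permutation of $F_v$. For fixed $v$, the trails are pairwise arc-disjoint and avoid $F_v$.

For each vertex $u$ and each unordered pair of distinct vertices $v,w\in N_H^+(u)$, let $Z(u;v,w)$ be the closed walk formed by the two \emph{halves} $P_v(uw)$ and $P_w(uv)$. For each arc $uw$ of $H$, let $Z(uw)$ be the closed walk formed by $uw$ and $P_u(uw)$. Each of these closed walks visits two distinct vertices, so it contains a cycle. Each walk $P_v(f)$ is used in at most one of them.

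\begin{lemma}\label{lem:walks}
For any choice of the transition systems, the closed walks $Z(u;v,w)$ and $Z(uw)$ together traverse each arc of $G$ at most $N$ times.
\end{lemma}

\begin{proof}
An extra arc occurs only as a free arc, and at most once for each $v$. Now let $e=uw$ be an arc of $H$. It lies in $F_v$ for all $v\in N_H^+(u)\cup\{u\}$, so it occurs as a free arc at most $N-1-d_H^+(u)$ times. It is a final arc only in walks $P_w(f)$ for which $f^*$ has tail $u$, and there are $d_H^+(u)$ such walks. It occurs once more as the first arc of $Z(uw)$. The total is at most $N$.
\end{proof}

To select arc-disjoint walks from this family, we use the weighted form of the Frankl--R\"odl--Pippenger theorem.

\begin{lemma}[Kahn \cite{Kahn}]\label{lem:kahn}
For every positive integer $\ell$ and every $\eps>0$ there is $\delta>0$ with the following property. Let the edges of a hypergraph have at most $\ell$ vertices each, and give them nonnegative weights of total $W$. Suppose that the edges containing any one vertex have total weight at most $1$, and those containing any two distinct vertices have total weight at most $\delta$. Then there are at least $(1-\eps)W$ pairwise disjoint edges.
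\end{lemma}

\begin{lemma}\label{lem:dense}
Let $0<\eps<1$ and $C\ge1$, and let $\Delta$ be sufficiently large in terms of $\eps$ and $C$. Let $(G,H)$ be a pair with $N\le C\Delta$, with all degrees of $G$ at most $\Delta$, and with at most $\eps\Delta N$ extra arcs. Suppose that $H$ is an oriented graph with average outdegree $q\ge\eps\Delta$. Then $\nu(G)\ge q^2/2-5\eps\Delta^2$.
\end{lemma}

\begin{proof}
Put $\ell=\lceil C/\eps\rceil$ and $\gamma=\eps/C$. Choose the transition systems $\sigma_v$ independently and uniformly at random. We use only the walks $Z(u;v,w)$. By convexity there are at least $Nq(q-1)/2$ of them. Call such a walk \emph{good} if
\begin{enumerate}
\item[(a)] its length is at most $\ell$;
\item[(b)] the tail of each of its arcs has degree at least $\gamma\Delta$;
\item[(c)] in neither half is the last free arc an extra arc.
\end{enumerate}

\begin{claim}\label{cl:good}
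There are always at least $N(q^2/2-q/2-4\eps\Delta^2)$ good walks.
\end{claim}

\begin{proof}
By Lemma \ref{lem:walks}, the walks have total length at most $N\cdot N\Delta$. So at most $N^2\Delta/\ell\le\eps\Delta^2N$ of them violate (a).

At most $\gamma\Delta N$ arcs have a tail of degree less than $\gamma\Delta$. By Lemma \ref{lem:walks}, at most $\gamma\Delta N^2\le\eps\Delta^2N$ walks violate (b).

Suppose that an arc with head $z$ is the last free arc of $P_v(f)$. Then $z$ is the tail of $f^*$, so $v\in N_H^+(z)\cup\{z\}$. Moreover, the arc and $v$ together determine $f$. Hence at most $(\Delta+1)\eps\Delta N\le2\eps\Delta^2N$ walks violate (c).
\end{proof}

Put $p=\ell/(\gamma\Delta-\ell)$. We may expose the free arcs of $P_v(f)$ one at a time. While fewer than $\ell$ values of $\sigma_v$ have been exposed, the next value at a vertex of degree at least $\gamma\Delta$ is uniform over at least $\gamma\Delta-\ell$ arcs. A union bound gives the following.

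\begin{itemize}
\item[$(*)$] Let $B$ be a set of arcs with distinct tails, each of degree at least $\gamma\Delta$. Condition on all $\sigma_w$ with $w\ne v$ and on an initial segment, possibly empty, of the free arcs of $P_v(f)$. Then with probability at most $p$, some later free arc among the first $\ell$ lies in $B$.
\end{itemize}

\begin{claim}\label{cl:codegree}
For distinct arcs $e$ and $e'$, the expected number of good walks containing both is at most $4Np+2+\Delta p$.
\end{claim}

\begin{proof}
By (b) we may assume that both tails have degree at least $\gamma\Delta$. For each good walk containing both arcs, one of three cases holds, possibly after exchanging $e$ and $e'$.

\emph{Case 1: $e'$ is a free arc, and $e$ is an earlier free arc of the same half or lies in the other half.}
Given an occurrence of $e$, each of the two possibilities has probability at most $p$, by $(*)$ with $B=\{e'\}$. There are at most $N$ occurrences of $e$. Counting both orders of the arcs, this case contributes at most $4Np$.

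\emph{Case 2: $e$ is the final arc of a half $P_v(f)$, and $e'$ is a free arc of the same half.}
Here $v$ is the head of $e$, and then $e'$ determines $f$. Counting both orders, this case contributes at most $2$.

\emph{Case 3: $e$ and $e'$ are the final arcs of the two halves.}
Let $v$ and $w$ be their heads. The walk is $Z(u;v,w)$ for one of at most $\Delta$ vertices $u$. As $H$ is oriented, we may assume that $wv\notin A(H)$. Then no arc with tail $w$ lies in $F_v$, so $P_v(uw)$ has a free arc. By (c), its last free arc is an arc of $H$ entering the tail of $e$. Such arcs have distinct tails, since $H$ has no parallel arcs. By (a), (b) and $(*)$, the probability is at most $p$ for each $u$. This case contributes at most $\Delta p$.
\end{proof}

Consider the hypergraph with vertex set $A(G)$ whose edges are the possible arc sets of good walks. The weight of an edge is $1/N$ times the expected number of good walks with that arc set. By Lemma \ref{lem:walks}, each vertex carries weight at most $1$. Since $N\ge q\ge\eps\Delta$, Claim \ref{cl:codegree} shows that each pair of vertices carries weight at most
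\[
4p+\frac{2+\Delta p}{\eps\Delta},
\]
which tends to $0$ as $\Delta\to\infty$. Each edge contains a cycle of $G$. By Lemma \ref{lem:kahn}, Claim \ref{cl:good} and $q\le\Delta$, for large $\Delta$ we get
\[
\nu(G)\ge(1-\eps)\left(\frac{q^2}{2}-\frac q2-4\eps\Delta^2\right)\ge\frac{q^2}{2}-5\eps\Delta^2.\qedhere
\]
\end{proof}

The next lemma reduces the number of vertices to $O(\Delta)$.

\begin{lemma}\label{lem:reduce}
For every $0<\eps<1$ there is $C\ge1$ such that the following holds for every positive integer $\Delta$. Let $D$ be an Eulerian oriented graph with all degrees at most $\Delta$, with average outdegree $c\ge2\eps\Delta$, and with $\nu(D)<\Delta^2$. Then there is a pair $(G,H)$ such that
\begin{enumerate}
\item[(1)] $\nu(G)\le\nu(D)$, $N\le C\Delta$, and all degrees of $G$ are at most $\Delta$;
\item[(2)] $H$ is an oriented graph with average outdegree at least $c-\eps\Delta$;
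\item[(3)] there are at most $\eps\Delta N$ extra arcs.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $C\ge3$ so large that
\begin{equation}\label{eq:C}
5C^{-1/2}+\frac{44}{\eps}\,C^{-1/4}\le\eps
\qquad\text{and}\qquad
2^{y^{1/4}}>\frac y\eps\quad\text{for all }y\ge C.
\end{equation}
If a pair has $h$ arcs in $H$ and $x$ extra arcs, define its \emph{score} to be
\[
s=\frac{h-x/\eps}{N}.
\]
We start with $G=H=D$, which has score $c$, and modify the pair as long as $N>C\Delta$. No step increases $\nu(G)$ or any degree, and $H$ remains a subdigraph of $D$. We will check below that the score never falls below $c-\eps\Delta\ge\eps\Delta$. At each step put $y=N/\Delta$.

\begin{claim}\label{cl:cut}
Suppose that $y>C$ and $s\ge\eps\Delta$, and that $G$ has no cycle of length at most $5\sqrt y$. Then there is a nonempty set $S$ with $|S|\le2N/3$ such that at most $y^{-1/4}\Delta|S|$ arcs of $G$ leave $S$.
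\end{claim}

\begin{proof}
Let $x(z)$ be the number of extra arcs entering a vertex $z$. As $G$ is Eulerian, both $d_H^+(z)$ and $d_H^-(z)$ are at least $d_H^+(z)-x(z)$. The sum of this quantity over all $z$ is $h-x\ge sN$. So some vertex $v$ has at least $\eps\Delta$ outneighbors and at least $\eps\Delta$ inneighbors.

Put $r=\lceil\sqrt y\rceil+1$, so that $2r\le5\sqrt y$. Let $B_i$ be the set of vertices at distance at most $i$ from $v$, and let $B_i'$ be the set of vertices at distance at most $i$ to $v$. There is no cycle of length at most $2r$, so $B_r\cap B_r'=\{v\}$. Hence one of these two sets has at most $(N+1)/2\le2N/3$ vertices. Equally many arcs enter and leave any vertex set, so by symmetry we may assume that $|B_r|\le2N/3$.

If none of $B_1,\dots,B_{r-1}$ is a suitable set $S$, then $|B_{i+1}|>(1+y^{-1/4})|B_i|$ for $1\le i<r$, because each vertex receives at most $\Delta$ arcs. By \eqref{eq:C},
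\[
|B_r|>(1+y^{-1/4})^{\sqrt y}\,\eps\Delta\ge2^{y^{1/4}}\eps\Delta>y\Delta=N,
\]
a contradiction.
\end{proof}

There are two kinds of step.

\emph{Deleting a cycle.} If $G$ has a cycle of length at most $5\sqrt y$, delete its arcs from $G$ and $H$. The score drops by at most $5\sqrt y/N\le5C^{-1/2}/\Delta$, and $\nu(G)$ drops by at least one. There are therefore fewer than $\Delta^2$ such steps, and together they cost at most $5C^{-1/2}\Delta$.

\emph{Passing to one side of a cut.} Otherwise take $S$ from Claim \ref{cl:cut}. Let $T=V(G)\setminus S$, and let $b$ be the number of arcs leaving $S$. Let $s_S$ and $s_T$ be the scores of $(G_S,H[S])$ and $(G_T,H[T])$. Together these two pairs have at least $h-2b$ arcs of $H$ and at most $x+2b$ extra arcs. Thus
\[
|S|s_S+|T|s_T\ge Ns-4b/\eps .
\]
If $s_T\ge s$, pass to $(G_T,H[T])$, at no cost. If not, then $s_S\ge s-4y^{-1/4}\Delta/\eps$, and we pass to $(G_S,H[S])$. Each step of this last type starts with $y>C$ and multiplies $y$ by at most $2/3$. So these steps together cost at most
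\[
\frac{4\Delta}{\eps}\,C^{-1/4}\sum_{i\ge0}(2/3)^{i/4}\le\frac{44}{\eps}\,C^{-1/4}\Delta.
\]

By \eqref{eq:C}, the total cost up to any point is at most $\eps\Delta$. Hence the score stays at least $c-\eps\Delta$, and the next step is always available. Each step decreases the number of vertices plus arcs, so the process ends, with $N\le C\Delta$. At that point $h/N\ge s\ge c-\eps\Delta$. Also $s>0$ gives $x\le\eps h\le\eps\Delta N$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Fix $0<\eta<1$. We show that $\nu(D)\ge(\frac12-25\eta)d^2$ for every Eulerian digraph $D$ whose average outdegree $d$ is large in terms of $\eta$. Let $n=|V(D)|$.

The 2-cycles of $D$ are pairwise arc-disjoint. Let there be $a$ of them, and delete their arcs. This leaves an Eulerian oriented graph $D_1$ with average outdegree $c_1=d-2a/n$. Counting adjacent pairs gives $a+c_1n\le\binom n2$, that is, $d+c_1\le n-1$. Hence
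\begin{equation}\label{eq:two}
a=\frac{n(d-c_1)}{2}\ge\frac{d^2-c_1^2}{2}.
\end{equation}

Put $\Delta=\lceil d/\eta\rceil\le2d/\eta$. Replace each vertex of $D_1$ of degree $j>\Delta$ by $\lceil j/\Delta\rceil$ vertices. Share its arcs among them so that each has equal indegree and outdegree, at most $\Delta$. The result is an Eulerian oriented graph $D_2$ with at most $n+c_1n/\Delta\le(1+\eta)n$ vertices. Its average outdegree $c$ therefore satisfies $c^2\ge c_1^2-2\eta d^2$. Cycles of $D_2$ correspond to closed trails of $D_1$, so $\nu(D_2)\le\nu(D_1)$.

Put $\eps=\eta^3$. We claim that
\begin{equation}\label{eq:D2}
\nu(D_2)\ge c^2/2-6\eps\Delta^2.
\end{equation}
As $c\le\Delta$, this is clear if $\nu(D_2)\ge\Delta^2$ or $c<2\eps\Delta$. Otherwise Lemmas \ref{lem:reduce} and \ref{lem:dense} give
\[
\nu(D_2)\ge\frac{(c-\eps\Delta)^2}{2}-5\eps\Delta^2\ge\frac{c^2}{2}-6\eps\Delta^2.
\]
Finally $\eps\Delta^2\le4\eta d^2$, so \eqref{eq:two} and \eqref{eq:D2} yield
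\[
\nu(D)\ge a+\nu(D_2)\ge\frac{d^2-c_1^2}{2}+\frac{c_1^2}{2}-\eta d^2-24\eta d^2=\left(\frac12-25\eta\right)d^2.\qedhere
\]
\end{proof}

\section{Proofs of Theorem \ref{thm:frac}, Corollary \ref{cor} and Theorem \ref{thm:exact}}

\begin{proof}[\bf Proof of Theorem \ref{thm:frac}]
Apply Lemma \ref{lem:walks} with $G=H=D$. The number of closed walks is
\[
\sum_u\left(\binom{d^+(u)}{2}+d^+(u)\right)=\sum_u\binom{d^+(u)+1}{2},
\]
which is at least $n\binom{d+1}{2}$ by convexity. Take one cycle from each closed walk. For the second assertion, give each entry of this list weight $1/n$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
Theorem \ref{thm:frac} gives at least $n\binom{d+1}{2}$ cycles, with each arc in at most $n$ of them. A feedback arc set meets them all, and their total length is at most $n\cdot dn$. This proves (1). If $D$ is $d$-regular, each vertex lies in at most $dn$ of the cycles, and giving each cycle weight $1/(dn)$ proves (2).
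\end{proof}

Theorem \ref{thm:exact} rests on the next lemma. The idea is that a long acyclic stretch of $D$ lets us permute $\binom{d+1}{2}$ trails arbitrarily, and so close each of them on itself.

\begin{lemma}\label{lem:long}
Let $d$ and $t$ be positive integers. Let $D$ be an Eulerian digraph with minimum outdegree at least $d$ and a feedback arc set of size at most $t$. If $D$ has at least $11t^6$ vertices, then $\nu(D)\ge\binom{d+1}{2}$.
\end{lemma}

\begin{proof}
Order the vertices so that at most $t$ arcs go backwards. Put $L=2t^4+1$. Since $11t^6\ge(2t+1)tL+2t$, there is an interval $I$ of $tL$ consecutive vertices that contains no end of a backward arc. Divide $I$ into consecutive intervals $J_1,\dots,J_L$ of $t$ vertices each.

Call an arc \emph{initial} if its tail precedes $I$ and its head does not. As $D$ is Eulerian, equally many arcs cross this cut in each direction, so there are at most $t$ initial arcs. Fix a transition system $\sigma$. From each initial arc, follow $\sigma$ until we reach a vertex after $I$. We call the resulting paths \emph{strands}. They run forwards, they are arc-disjoint, and they cover all arcs incident with $I$. Following $\sigma$ onward from the end of a strand, we do not visit $I$ again before using an initial arc. This defines a permutation $\pi$ of the strands. We compose permutations from left to right.

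For each $v\in I$, choose a permutation $\tau_v$ of the strands that fixes every strand avoiding $v$. Change $\sigma$ at $v$ so that the arc entering $v$ on a strand $P$ is followed by the arc leaving $v$ on $\tau_v(P)$. Let $g$ be the product of the $\tau_v$, taken in the order of $I$. We call such a product \emph{realizable}. Each cycle of the permutation $g\pi$ corresponds to a closed trail of the new transition system, and these trails are arc-disjoint. So it suffices to find a realizable $g$ for which $g\pi$ has at least $\binom{d+1}{2}$ cycles.

Let $\Gamma_j$ be the undirected graph on the strands in which two strands are adjacent if they share a vertex of $J_j$.

\begin{claim}\label{cl:component}
Each $\Gamma_j$ has a component with at least $\binom{d+1}{2}$ strands.
\end{claim}

\begin{proof}
Each vertex of $J_j$ lies on at least $d$ strands, all in one component; assign the vertex to that component. At most $t/d$ components receive a vertex, so some component receives at least $d$ vertices. Let $v_1,\dots,v_d$ be the first $d$ of them.

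An inneighbor of $v_i$ in $J_j$ precedes $v_i$ and is assigned to the same component, so it is one of $v_1,\dots,v_{i-1}$. Hence at least $d-i+1$ arcs enter $v_i$ from vertices preceding $J_j$. Summing over $i$ gives $\binom{d+1}{2}$ arcs. They all cross the same cut, so they lie on distinct strands of the component.
\end{proof}

\begin{claim}\label{cl:coset}
There are permutations $\alpha,\beta$ and a set $\mathcal S$ of at least $\binom{d+1}{2}$ strands such that $\alpha h\beta$ is realizable for every $h\in\operatorname{Sym}(\mathcal S)$.
\end{claim}

\begin{proof}
Let $R_j$ be the set of all products of the $\tau_v$ over $v\in J_j$, taken in order. It contains the identity, and it contains the transposition of the ends of each edge of $\Gamma_j$. Put
\[
X_j=R_1\cdots R_{j-1}\qquad\text{and}\qquad Y_j=R_{j+1}\cdots R_L,
\]
where an empty product consists of the identity. Then $X_j\subseteq X_{j+1}$ and $Y_j\subseteq Y_{j-1}$, and every element of $X_jY_j$ is realizable.

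All these sets have size at most $t!\le2^{t^2}$, while $(1+t^{-2})^{t^2}\ge2$. So the inequality $|X_{j+1}|\ge(1+t^{-2})|X_j|$ holds for at most $t^4$ indices $j$. The same is true of $|Y_{j-1}|\ge(1+t^{-2})|Y_j|$. As $L>2t^4$, we can fix $j$ for which both fail. Let $\mathcal S$ be the component of $\Gamma_j$ from Claim \ref{cl:component}.

For a transposition $\tau$ along an edge of $\Gamma_j$ we have $X_j\tau\subseteq X_{j+1}$, and hence $|X_j\tau\setminus X_j|<t^{-2}|X_j|$. Every $h\in\operatorname{Sym}(\mathcal S)$ is a product of at most $\binom t2$ such transpositions: take a spanning tree of $\mathcal S$, move the correct element to a leaf, delete that leaf, and repeat. It follows that
\[
|X_jh\setminus X_j|\le\binom t2t^{-2}|X_j|<\frac{|X_j|}{2}.
\]
By averaging, there is $\alpha\in X_j$ such that $\alpha h_1\in X_j$ for more than half of all $h_1\in\operatorname{Sym}(\mathcal S)$. In the same way, there is $\beta\in Y_j$ such that $h_2\beta\in Y_j$ for more than half of all $h_2\in\operatorname{Sym}(\mathcal S)$. If two subsets of a finite group each contain more than half of its elements, then their product is the whole group. Thus $\alpha h\beta\in X_jY_j$ for every $h\in\operatorname{Sym}(\mathcal S)$.
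\end{proof}

Put $\rho=\beta\pi\alpha$. Let $\rho'\in\operatorname{Sym}(\mathcal S)$ send each strand of $\mathcal S$ to the next strand of $\mathcal S$ on its $\rho$-orbit, and take $h=(\rho')^{-1}$. Under $h\rho$, each strand of $\mathcal S$ returns to itself before meeting another strand of $\mathcal S$. So $h\rho$ has at least $|\mathcal S|$ cycles. So does its conjugate $\alpha h\beta\pi$, and $g=\alpha h\beta$ is the required permutation.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:exact}]
Reed, Robertson, Seymour and Thomas \cite{RRST} proved that there is a function $t_0$ such that every digraph without $k$ vertex-disjoint cycles has a set of at most $t_0(k)$ vertices meeting all cycles. Campos, Ibiapina, Lopes, Nogueira and Sau \cite{CILNS} showed that $t_0$ can be taken to be a polynomial; see also \cite{GSS} for Eulerian digraphs.

Put $k=\binom{d+1}{2}$. Let $D$ be an Eulerian digraph with minimum outdegree at least $d$ and with $\nu(D)<k$. The arcs of $D$ decompose into cycles, and a vertex of degree $j$ lies on $j$ of these cycles. So all degrees are less than $k$. Take a set of at most $t_0(k)$ vertices meeting all cycles. The arcs entering these vertices form a feedback arc set of size at most $k\,t_0(k)$. By Lemma \ref{lem:long}, $D$ has fewer than $n_0(d)=11(k\,t_0(k))^6$ vertices.
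\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Alon} N. Alon, Disjoint directed cycles, J. Combin. Theory Ser. B 68 (1996) 167--178.
\bibitem{AMM} N. Alon, C. McDiarmid, M. Molloy, Edge-disjoint cycles in regular directed graphs, J. Graph Theory 22 (1996) 231--237.
\bibitem{BM} Y. Bai, Y. Manoussakis, On the number of vertex-disjoint cycles in digraphs, arXiv:1805.02999.
\bibitem{BBT} J. Bang-Jensen, S. Bessy, S. Thomass\'e, Disjoint 3-cycles in tournaments: a proof of the Bermond--Thomassen conjecture for tournaments, J. Graph Theory 75 (2014) 284--302.
\bibitem{BG} J. Bang-Jensen, G. Gutin, Digraphs: Theory, Algorithms and Applications, 2nd ed., Springer, 2008.
\bibitem{BWW} J. Bang-Jensen, G. Wang, Y. Wang, An asymptotic bound for the Bermond--Thomassen conjecture, arXiv:2610.11517.
\bibitem{BT} J.-C. Bermond, C. Thomassen, Cycles in digraphs -- a survey, J. Graph Theory 5 (1981) 1--43.
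\bibitem{Buc} M. Buci\'c, An improved bound for disjoint directed cycles, Discrete Math. 341 (2018) 2231--2236.
\bibitem{CILNS} V. Campos, A. Ibiapina, R. Lopes, R. Nogueira, I. Sau, Toward a human-friendly proof of a polynomial bound for the Directed Grid Theorem, arXiv:2611.34710, Corollary 14.5.
\bibitem{GSS} E. Galby, R. Sharma, B. van der Steenhoven, A polynomial Erd\H{o}s--P\'osa bound for Eulerian digraphs, arXiv:2611.06250.
\bibitem{GL} A. Gir\~ao, S. Letzter, Immersion of complete digraphs in Eulerian digraphs, Israel J. Math. 260 (2024).
\bibitem{HR} P. E. Haxell, V. R\"odl, Integer and fractional packings in dense graphs, Combinatorica 21 (2001) 13--38.
\bibitem{HMSSY} H. Huang, J. Ma, A. Shapira, B. Sudakov, R. Yuster, Large feedback arc sets, high minimum degree subgraphs, and long cycles in Eulerian digraphs, Combin. Probab. Comput. 22 (2013) 859--873.
\bibitem{Kahn} J. Kahn, A linear programming perspective on the Frankl--R\"odl--Pippenger theorem, Random Structures Algorithms 8 (1996) 149--157.
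\bibitem{KS} J. Koml\'os, E. Szemer\'edi, Topological cliques in graphs II, Combin. Probab. Comput. 5 (1996) 79--90.
\bibitem{LPS} N. Lichiardopol, A. P\'or, J.-S. Sereni, A step toward the Bermond--Thomassen conjecture about disjoint cycles in digraphs, SIAM J. Discrete Math. 23 (2009) 979--992.
\bibitem{NY} Z. Nutov, R. Yuster, Packing directed cycles efficiently, Discrete Appl. Math. 155 (2007) 82--91.
\bibitem{RRST} B. Reed, N. Robertson, P. Seymour, R. Thomas, Packing directed circuits, Combinatorica 16 (1996) 535--554.
\bibitem{Tho} C. Thomassen, Disjoint cycles in digraphs, Combinatorica 3 (1983) 393--396.
\end{thebibliography}

\end{spacing}
\end{document}
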